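\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\CX}{\mathcal{C}X}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\GG}{\Gamma\mathcal{G}}
\newcommand{\Stab}{\operatorname{Stab}}
\setlist[enumerate]{label={\normalfont(\roman*)}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}[defn]{Remark}

\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}

\title[A short proof of acylindricity]{A short proof of acylindricity for special actions on quasi-median graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Valiunas proved that a special action of a group $G$ on a quasi-median graph $X$ induces an acylindrical action on the contact graph $\CX$, provided that vertex stabilisers have bounded order and the quotient $\Delta X/G$ of the crossing graph has bounded degree. We give a short proof, which counts the translates of one interval in the poset of hyperplanes crossed by a geodesic. The proof needs a bound only on the clique number of $\Delta X/G$, and it bounds $\varepsilon$-quasi-stabilisers linearly, instead of exponentially, in $\varepsilon$.

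As an application, every graph product over a graph of finite clique number acts acylindrically on its contact graph.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction} \label{s:intro}

Much of the geometry of a CAT(0) cube complex can be read from the way its hyperplanes meet and separate each other. Genevois \cite{genthesis} showed that the same is true of \emph{quasi-median graphs}, in which cubes are replaced by products of complete graphs, and that every graph product of groups has a Cayley graph of this kind. The following two graphs record how the hyperplanes meet; the terminology is recalled in Section \ref{s:prelim}.

\begin{defn}
The hyperplanes of a quasi-median graph $X$ are the vertices of both the \emph{crossing graph} $\Delta X$ and the \emph{contact graph} $\CX$. Distinct hyperplanes are joined in $\Delta X$ when they intersect, and in $\CX$ when their carriers share a vertex.
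\end{defn}

Contact graphs are always hyperbolic. This is due to Hagen \cite{hagen} for cube complexes, and to Valiunas \cite[Theorem A]{val} in general.

\begin{thmx} \label{t:qtree}
The contact graph of a quasi-median graph is quasi-isometric to a tree.
\end{thmx}

We include a proof in Section \ref{ss:qtree}. Our main concern is the action of a group on this quasi-tree.

\begin{defn} \label{d:acyl}
An isometric action of $G$ on a metric space $(Y,d)$ is \emph{acylindrical} if to each $\varepsilon>0$ one can assign $D_\varepsilon$ and $N_\varepsilon$ so that
\[
\left|\{ g \in G \mid d(a,a^g) \leq \varepsilon,\ d(b,b^g) \leq \varepsilon \}\right| \leq N_\varepsilon
\quad\text{whenever}\quad d(a,b) \geq D_\varepsilon.
\]
A group is \emph{acylindrically hyperbolic} if it is not virtually cyclic and has an acylindrical action with unbounded orbits on a hyperbolic space; see \cite{osin}.
\end{defn}

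The purpose of this paper is to give a simple proof of the main theorem of \cite{val}, in the following stronger form. The \emph{clique number} of a graph is the supremum of the numbers of vertices of its complete subgraphs.

\begin{thmx} \label{t:main}
Let $G \curvearrowright X$ be a special action on a quasi-median graph.
\begin{enumerate}
\item \label{i:main-qi} Suppose that $\Delta X$ is connected and there are finitely many orbits of hyperplanes. Then $\Delta X \hookrightarrow \CX$ is a quasi-isometry.
\item \label{i:main-acyl} Suppose that $\Delta X/G$ has clique number $\omega<\infty$ and that $|\Stab_G(v)| \leq D<\infty$ for all $v \in V(X)$. Then $G \curvearrowright \CX$ is acylindrical, with
\[
D_\varepsilon = 2\varepsilon+10 \qquad\text{and}\qquad N_\varepsilon = D(2\omega-1)(2\varepsilon+5).
\]
Consequently, if this action has unbounded orbits, then $G$ is virtually cyclic or acylindrically hyperbolic.
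\end{enumerate}
\end{thmx}

Part \ref{i:main-qi} is proved in Section \ref{ss:qi} and part \ref{i:main-acyl} in Section \ref{s:acyl}. In \cite[Theorem B]{val} the graph $\Delta X/G$ is assumed to have bounded degree, which implies $\omega<\infty$. The constants found there are $D_\varepsilon = 2\varepsilon+6$ and a value of $N_\varepsilon$ that is exponential both in $\varepsilon$ and in the degree.

The proof in \cite{val} attaches to each element $g$ being counted a lexicographically minimal `contact sequence'. It then builds two towers of gated subgraphs from this sequence, and shows by a long induction that they lead to the same gate. We use none of these constructions, and work instead with one geodesic $\gamma$ of $X$. The hyperplanes crossed by $\gamma$ form a finite poset $\W$, whose elements we label by their orbits. Each element being counted maps a fixed interval $[A,B]$ from the middle of $\W$ onto another interval of $\W$. These copies of $[A,B]$ behave like occurrences of a subword in a word: a copy is determined by its initial hyperplane, and any $2\omega$ initial hyperplanes enclose all the labels of $[A,B]$. It follows that no hyperplane intersects $2\omega$ initial hyperplanes, and this bounds the number of copies.

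Recall that the \emph{graph product} $\GG$ of non-trivial groups $\mathcal{G} = \{G_v \mid v \in V(\Gamma)\}$ over a simplicial graph $\Gamma$ is obtained from their free product by making $G_v$ and $G_w$ commute for all adjacent $v$ and $w$. The following was shown in \cite[Corollary C]{val} for graphs of bounded degree.

\begin{corx} \label{c:gp}
Let $\Gamma$ have clique number $\omega<\infty$, and let $X$ be the Cayley graph of $\GG$ with generating set $\bigcup_v G_v \setminus \{1\}$. Then $\GG$ acts acylindrically on the quasi-tree $\CX$, with $D_\varepsilon = 2\varepsilon+10$ and $N_\varepsilon = (2\omega-1)(2\varepsilon+5)$.
\end{corx}

For right-angled Artin groups, acylindricity goes back to Kim and Koberda \cite{kk}. Lee and Lee \cite{ll} obtained a bound linear in $\varepsilon$ and $|V(\Gamma)|$ for these groups, by studying prefixes of powers and uniqueness of quasi-roots. Behrstock, Hagen and Sisto \cite{bhs} proved acylindricity for cocompact special groups by means of hierarchical hyperbolicity, a theory since extended to graph products \cite{br} and to quasi-median graphs \cite{park}. We do not rely on any of these results, nor on any result of \cite{val}. Theorems \ref{t:qtree} and \ref{t:main} use only the basic properties of hyperplanes in Proposition \ref{p:basic} and, for Theorem \ref{t:qtree}, Manning's bottleneck criterion.

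\begin{rmk}
Several ideas below are borrowed. The strategy of tracking a pair of separating hyperplanes with finite common stabiliser, together with Lemma \ref{l:basic}\ref{i:fix}, is used by Genevois \cite{gencrit}, who obtains a non-uniform version of acylindricity for cube complexes. What we add is the uniform count in Proposition \ref{p:count}. Labelling hyperplanes by their orbits comes from Haglund and Wise \cite{hw}, and the labelled poset $\W$ is a heap of pieces in the sense of Viennot \cite{viennot}. Following letters along the complement of the commutation graph is a familiar device for right-angled Artin groups; compare \cite{kk,ll}. The two arguments in Section \ref{s:geom} are shortened forms of those in \cite[Section 3]{val}; see also \cite[Section 3]{gentrans}.
\end{rmk}

Section \ref{s:prelim} collects the background and introduces the poset $\W$. Section \ref{s:geom} treats the geometry of $\CX$, Section \ref{s:acyl} contains the proof of acylindricity, and Section \ref{s:gp} deduces Corollary \ref{c:gp}.

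\section{Preliminaries} \label{s:prelim}

Graphs carry the path metric in which edges have length $1$. Groups act on the right, by graph automorphisms. Throughout, $X$ is a quasi-median graph with at least one edge. We write $d_X$ and $d_{\Delta X}$ for the metrics of $X$ and $\Delta X$, and simply $d$ for the metric of $\CX$.

\subsection{Quasi-median graphs}

A connected graph is \emph{quasi-median} if it is weakly modular and has no induced $K_{1,1,2}$ or $K_{2,3}$; see \cite{bmw} for this and the equivalent definitions. We shall use the definition only through Proposition \ref{p:basic}.

\begin{defn}
A \emph{hyperplane} is a class of the smallest equivalence relation on $E(X)$ that identifies the sides of each triangle and the opposite sides of each square. The \emph{carrier} $\Nb(H)$ of a hyperplane $H$ is the subgraph induced by the endpoints of its edges. The \emph{sectors} of $H$ are the components left after deleting the edges of $H$ from $X$. We say that $H$ \emph{separates} two vertices or subgraphs if they lie in two different sectors, and that $H$ \emph{cuts} a subgraph if it separates two of its vertices. A path \emph{crosses} $H$ if it contains an edge of $H$.

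Two distinct hyperplanes \emph{intersect} if they contain adjacent sides of a square. They \emph{osculate} if their carriers meet but they do not intersect.

An induced subgraph $Y$ is \emph{gated} if each $v \in V(X)$ has a vertex $p \in Y$ with $d_X(v,q) = d_X(v,p)+d_X(p,q)$ for all vertices $q \in Y$. For instance, a single vertex is gated.
\end{defn}

The following facts are from \cite{genthesis}: see Proposition 2.30 there for \ref{i:geod}, Lemmas 2.24, 2.28 and 2.29 for \ref{i:carrier}, and Lemma 2.36 for \ref{i:bridge}. See also \cite[Section 2.1]{gentrans}.

\begin{prop}[Genevois] \label{p:basic}
\leavevmode
\begin{enumerate}
\item \label{i:geod} A geodesic crosses each hyperplane separating its endpoints once, and crosses no other hyperplane.
\item \label{i:carrier} Each carrier $\Nb(H)$ is gated. It is a cartesian product $F \times Q$, with $Q$ complete, in which the edges of $H$ are the edges of the copies of $Q$.
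\item \label{i:bridge} Let $Y,Z$ be gated subgraphs and let $p \in Y$, $q \in Z$ be vertices with $d_X(p,q) = d_X(Y,Z)$. Then every hyperplane separating $p$ from $q$ separates $Y$ from $Z$.
\end{enumerate}
\end{prop}

Two consequences will be used without further mention. By \ref{i:geod} and \ref{i:carrier}, a hyperplane cuts $\Nb(H)$ if and only if it has an edge in $\Nb(H)$, that is, \emph{if and only if it equals or intersects $H$}. By \ref{i:geod} and \ref{i:bridge}, \emph{disjoint gated subgraphs are separated by some hyperplane}.

\begin{lem} \label{l:basic}
\leavevmode
\begin{enumerate}
\item \label{i:path} Let $H_0,\ldots,H_n$ be a path in $\CX$. A hyperplane separating a vertex of $\Nb(H_0)$ from a vertex of $\Nb(H_n)$ cuts some $\Nb(H_i)$.
\item \label{i:closer} If $J$ separates a vertex $v$ from $\Nb(H)$, then $d_X(v,\Nb(J)) < d_X(v,\Nb(H))$.
\item \label{i:fix} If $d(A,B) \geq 3$, then the automorphisms of $X$ stabilising both $A$ and $B$ have a common fixed vertex.
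\end{enumerate}
\end{lem}

\begin{proof}
\ref{i:path} Otherwise each $\Nb(H_i)$ lies in one sector. Consecutive carriers meet, so this sector does not depend on $i$.

\ref{i:closer} A shortest path from $v$ to $\Nb(H)$ contains an edge of $J$.

\ref{i:fix} Let $(p,q)$ and $(p',q')$ be pairs of vertices realising the distance from $\Nb(A)$ to $\Nb(B)$. A hyperplane separating $p$ from $p'$ cuts $\Nb(A)$, so by Proposition \ref{p:basic}\ref{i:bridge} it separates neither $p$ from $q$ nor $p'$ from $q'$. It therefore separates $q$ from $q'$ and cuts $\Nb(B)$ too, which gives $d(A,B) \leq 2$. Hence $p=p'$, and this vertex is fixed.
\end{proof}

\subsection{Special actions}

\begin{defn}
An action $G \curvearrowright X$ is \emph{special} if distinct hyperplanes in one orbit have disjoint carriers, and if $H^g$ never osculates with $H'$ when $H$ intersects $H'$ and $g \in G$.
\end{defn}

In \cite{val}, osculation is defined by a pair of edges that share an endpoint and lie in no common clique or square. Hyperplanes osculating in our sense contain such a pair, so every action that is special in the sense of \cite{val} is special in ours.

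We call the orbit $\lambda(H) = H^G$ the \emph{label} of $H$. The labels are the vertices of $\Delta X/G$, two of them being \emph{adjacent} if they have intersecting representatives. For a special action, no label is adjacent to itself, and any two distinct hyperplanes whose carriers meet satisfy the following:
\begin{enumerate}[label={\normalfont(S\arabic*)}]
\item \label{S1} their labels are distinct;
\item \label{S2} they intersect if and only if their labels are adjacent.
\end{enumerate}

\subsection{Geodesics in quasi-median graphs} \label{ss:geod}

Let $\gamma$ be a geodesic from a vertex $x$ to a vertex $y$, and let $\W$ be the finite set of hyperplanes separating $x$ from $y$. We write $J<K$ to mean that $J,K \in \W$, that $\gamma$ crosses $J$ before $K$, and that $J$ and $K$ do not intersect.

\begin{lem} \label{l:order}
Let $J,K \in \W$ and let $L$ be any hyperplane.
\begin{enumerate}
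\item \label{i:ends} $L$ separates $x$ from $\Nb(J)$ if and only if $L<J$, and it separates $\Nb(J)$ from $y$ if and only if $J<L$.
\item \label{i:between} If $\gamma$ crosses $J$ before $K$, then $L$ separates $\Nb(J)$ from $\Nb(K)$ if and only if $J<L<K$.
\item \label{i:poset} The relation $<$ is a strict partial order on $\W$. If $K$ covers $J$, meaning that $J<K$ with nothing in between, then $J$ and $K$ osculate.
\end{enumerate}
\end{lem}

\begin{proof}
In each equivalence of \ref{i:ends} and \ref{i:between}, both sides fail if $L$ cuts a carrier that is mentioned. Otherwise each such carrier lies in the same sector of $L$ as the corresponding edge of $\gamma$, and we apply Proposition \ref{p:basic}\ref{i:geod} to a subpath of $\gamma$.

If $J<L<K$, then $\Nb(J)$ and $\Nb(K)$ are disjoint by \ref{i:between}, so $J<K$. If $K$ covers $J$, then by \ref{i:between} no hyperplane separates their carriers, so the carriers meet.
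\end{proof}

For $J<K$ we write $[J,K] = \{ L \in \W \mid J \leq L \leq K \}$.

\begin{rmk} \label{r:ivt}
Suppose that $x \in \Nb(H)$ and $y \in \Nb(H')$. List $H$, then the hyperplanes crossed by $\gamma$ in order, and then $H'$. Consecutive terms have carriers that meet, so $\CX$ is connected. Moreover, $d(H,\cdot)$ changes by at most $1$ at each step. Hence it takes on $\W$ every integer value strictly between $0$ and $d(H,H')$, and these values make their first appearances along $\gamma$ in increasing order.
\end{rmk}

\section{Geometry of the contact graph} \label{s:geom}

This section proves Theorem \ref{t:main}\ref{i:main-qi} and Theorem \ref{t:qtree}. The proof of acylindricity does not depend on it.

\subsection{Contact and crossing graphs} \label{ss:qi}

\begin{proof}[Proof of Theorem \ref{t:main}\ref{i:main-qi}]
Let $N$ be the number of labels. As $\Delta X$ is a subgraph of $\CX$ with the same vertices, it suffices to show that $d_{\Delta X}(A,B) \leq N-1$ whenever $\Nb(A)$ and $\Nb(B)$ share a vertex $p$. Among the geodesics $A=A_0,\ldots,A_m=B$ in $\Delta X$, take one minimising $\sum_i d_X(p,\Nb(A_i))$.

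Suppose that $p \notin \Nb(A_i)$ for some $i$, and let $J$ separate $p$ from $\Nb(A_i)$. By Lemma \ref{l:basic}\ref{i:path}, $J$ cuts $\Nb(A_j)$ and $\Nb(A_k)$ for some $j<i<k$. Then $k-j = d_{\Delta X}(A_j,A_k) \leq 2$, so $j=i-1$ and $k=i+1$. Replacing $A_i$ by $J$ therefore gives another geodesic, which has a smaller sum by Lemma \ref{l:basic}\ref{i:closer}. This is a contradiction.

So every $\Nb(A_i)$ contains $p$. By \ref{S1} the $A_i$ have distinct labels, and $m+1 \leq N$.
\end{proof}

\subsection{Hyperbolicity} \label{ss:qtree}

\begin{thm}[Manning {\cite[Theorem 4.6]{manning}}] \label{t:manning}
A geodesic space is quasi-isometric to a tree if there is a constant $R$ such that any two points $a,b$ have a midpoint lying within $R$ of every path from $a$ to $b$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{t:qtree}]
We check this condition with $R=7/2$. Let $m$ be the midpoint of a geodesic from $a$ to $b$ in $\CX$; we may assume that $d(a,b)>7$. Let $H_0,\ldots,H_n$ be the vertices on this geodesic, and choose $i$ with $d(m,H_i) \leq 1/2$. Then $i>2$ and $n-i>2$. Pick vertices $x \in \Nb(H_0)$ and $y \in \Nb(H_n)$. By Remark \ref{r:ivt}, some hyperplane $J$ separating $x$ from $y$ has $d(H_0,J)=i$.

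By Lemma \ref{l:basic}\ref{i:path}, every path from $H_0$ to $H_n$ contains a vertex within distance $1$ of $J$. In particular $d(J,H_j) \leq 1$ for some $j$. This forces $|i-j| \leq 1$, so $d(J,m) \leq 5/2$.

Now extend any path $\beta$ from $a$ to $b$ to a path from $H_0$ to $H_n$, using the two end segments of the geodesic. The extended path has a vertex within distance $1$ of $J$, and hence within $7/2$ of $m$. As $d(J,H_0)$ and $d(J,H_n)$ exceed $2$, this vertex is neither $H_0$ nor $H_n$, so it lies on $\beta$.
\end{proof}

\section{Acylindricity} \label{s:acyl}

In this section $G$ acts specially on $X$, and $\Delta X/G$ has clique number $\omega<\infty$. Section \ref{ss:translates} proves the counting result, Proposition \ref{p:count}, and Section \ref{ss:conseq} derives Theorem \ref{t:main}\ref{i:main-acyl} from it.

\subsection{Translates of an interval} \label{ss:translates}

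Let $x$, $y$, $\gamma$ and $\W$ be as in Section \ref{ss:geod}. Incomparable elements of $\W$ intersect, so \emph{elements with non-adjacent labels are comparable}. In particular, the elements with a given label form a chain.

Fix $A<B$ in $\W$ such that no hyperplane intersects both $A$ and $B$, and put
\[
I = [A,B], \qquad S = \{ g \in G \mid A^g,B^g \in \W \text{ and } A^g<B^g \}.
\]
For $J \in I$, let $J^S$ be the set of hyperplanes $\{ J^g \mid g \in S \}$.

\begin{prop} \label{p:count}
\leavevmode
\begin{enumerate}
\item \label{i:count-rigid} If $g,h \in S$ and $A^g=A^h$, then $B^g=B^h$.
\item \label{i:count-few} Each carrier is cut by at most $2\omega-1$ of the hyperplanes in $A^S$.
\end{enumerate}
\end{prop}

By Lemma \ref{l:order}\ref{i:between}, the elements of $I \setminus \{A,B\}$ are the hyperplanes separating $\Nb(A)$ from $\Nb(B)$, and two of them satisfy $J<K$ exactly when $J$ separates $\Nb(A)$ from $\Nb(K)$. The same description applies to $[A^g,B^g]$. Thus each $g \in S$ restricts to a label-preserving order isomorphism $I \to [A^g,B^g]$.

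For distinct comparable $J,K \in I$, write $J \to K$ if no element strictly between them has the label $\lambda(K)$. The isomorphism above shows that, for all $g \in S$,
\begin{equation} \label{e:nearest}
\parbox{0.84\textwidth}{if $J \to K$ and $J<K$, then $K^g$ is the least element of $\W$ that is greater than $J^g$ and has the label $\lambda(K)$.}
\end{equation}
If $J \to K$ and $K<J$, the same holds with the order reversed.

\begin{lem} \label{l:rigid}
If $g,h \in S$ agree on one element of $I$, then they agree on all of $I$.
\end{lem}

\begin{proof}
By \eqref{e:nearest}, if $J \to K$ and $J^g=J^h$, then $K^g=K^h$. When $K$ covers $J$ we have both $J \to K$ and $K \to J$, and every element of $I$ is joined to $A$ by a chain of covering pairs.
\end{proof}

\begin{lem} \label{l:labels}
If an interval $P$ of $\W$ contains at least $2\omega$ elements of $A^S$, then $\lambda(I) \subseteq \lambda(P)$.
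\end{lem}

\begin{proof}
For $J \in I$, let $n(J) = |J^S \cap P|$. We first show that
\begin{equation} \label{e:step}
n(K) \geq n(J)-1 \quad\text{if $J \to K$ and the labels $\lambda(J),\lambda(K)$ are distinct and non-adjacent.}
\end{equation}
Assume that $J<K$; the other case follows by reversing the order. Let $J^g<J^h$, with $g,h \in S$, be consecutive elements of the chain $J^S \cap P$. In view of their labels, $J^h$ and $K^g$ are distinct and comparable. If $J^g<J^h<K^g$, then \eqref{e:nearest} gives $K^g=K^h$, and Lemma \ref{l:rigid} gives the contradiction $J^g=J^h$. So $J^g<K^g<J^h$. Thus each gap in the chain $J^S \cap P$ contains an element of $K^S$, which proves \eqref{e:step}.

Let $\Lambda$ be the graph on $\lambda(I)$ in which two distinct labels are joined when they are \emph{not} adjacent in $\Delta X/G$. By Lemma \ref{l:order}\ref{i:poset}, \ref{S1} and \ref{S2}, the labels of a covering pair in $I$ are joined in $\Lambda$. Hence $\Lambda$ is connected. Given $a \in \lambda(I)$, let $\lambda(A)=a_0,a_1,\ldots,a_k=a$ be a geodesic in $\Lambda$. The labels $a_0,a_2,a_4,\ldots$ are pairwise adjacent in $\Delta X/G$, so $k \leq 2\omega-1$.

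We can find $A=J_0 \to J_1 \to \cdots \to J_k$ in $I$ with $\lambda(J_i)=a_i$. Indeed, some element of $I$ has the label $a_i$; it is comparable with $J_{i-1}$, and we take for $J_i$ the element with this label nearest to $J_{i-1}$ on the same side. Now \eqref{e:step} gives $n(J_k) \geq n(A)-k \geq 1$, so $a \in \lambda(P)$.
\end{proof}

\begin{lem} \label{l:extend}
Let $J<K$ and $J<K'$ in $\W$, with $\lambda([J,K]) \subseteq \lambda([J,K'])$. If some hyperplane intersects both $J$ and $K'$, then some hyperplane intersects both $J$ and $K$.
\end{lem}

\begin{proof}
Among the hyperplanes intersecting $J$ and $K'$, choose $C$ with $d_X(y,\Nb(C))$ minimal. An element strictly between $J$ and $K'$ separates their carriers, so it cuts $\Nb(C)$; it differs from $C$ because it does not intersect $J$. Hence $C$ intersects all of $[J,K']$, and so $\lambda(C)$ is adjacent to every label in $\lambda([J,K])$.

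We claim that $C$ intersects all of $[J,K]$. If not, let $L$ be a minimal element of $[J,K]$ that does not intersect $C$. Then $J<L$, and so $L \neq C$. By \ref{S2} the carriers $\Nb(C)$ and $\Nb(L)$ are disjoint, so some hyperplane $E$ separates them. As $E$ does not intersect $C$, it is neither $J$ nor $K'$.

If $E$ did not cut $\Nb(J)$, then it would separate $\Nb(J)$ from $\Nb(L)$, because $\Nb(J)$ meets $\Nb(C)$. This would give $J<E<L$, contrary to the minimality of $L$. So $E$ intersects $J$.

It follows that neither $L<E$ nor $K'<E$ holds. By Lemma \ref{l:order}\ref{i:ends}, $E$ separates $y$ neither from $\Nb(L)$ nor from $\Nb(K')$. The first statement shows that $E$ separates $y$ from $\Nb(C)$. Since $\Nb(K')$ meets $\Nb(C)$, the second then shows that $E$ cuts $\Nb(K')$. Thus $E$ intersects both $J$ and $K'$, and $d_X(y,\Nb(E))<d_X(y,\Nb(C))$ by Lemma \ref{l:basic}\ref{i:closer}. This contradicts the choice of $C$.
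\end{proof}

\begin{proof}[Proof of Proposition \ref{p:count}]
Part \ref{i:count-rigid} is contained in Lemma \ref{l:rigid}. For \ref{i:count-few}, suppose that $2\omega$ elements of the chain $A^S$ cut $\Nb(C)$. Let $A^g<A^h$, with $g,h \in S$, be the least and the greatest of them. Each of $A^g$ and $A^h$ equals or intersects $C$, and they do not intersect each other, so both intersect $C$. By Lemma \ref{l:labels},
\[
\lambda([A^g,B^g]) = \lambda(I) \subseteq \lambda([A^g,A^h]).
\]
By Lemma \ref{l:extend}, some hyperplane intersects both $A^g$ and $B^g$. Its image under $g^{-1}$ intersects both $A$ and $B$, contrary to our assumption.
\end{proof}

\subsection{Consequences of Proposition \ref{p:count}} \label{ss:conseq}

\begin{proof}[Proof of Theorem \ref{t:main}\ref{i:main-acyl}]
Let $r \geq 1$ be an integer, let $H,H'$ be hyperplanes with $d(H,H') \geq 2r+7$, and let
\[
T = \{ g \in G \mid d(H,H^g) \leq r,\ d(H',(H')^g) \leq r \}.
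\]
We will show that $|T| \leq D(2\omega-1)(2r+3)$.

Take a geodesic $\gamma$ from a vertex $x \in \Nb(H)$ to a vertex $y \in \Nb(H')$. By Remark \ref{r:ivt}, $\gamma$ crosses a hyperplane $A$ with $d(H,A)=r+2$, and later a hyperplane $B$ with $d(H,B)=r+5$. Both are at distance at least $r+2$ from $H$ and from $H'$. Since $d(A,B) \geq 3$, we have $A<B$ and no hyperplane intersects both. Define $S$ as in Section \ref{ss:translates}.

We claim that $T \subseteq S$. Let $g \in T$ and $J \in \{A,B\}$. As $d(H^g,J^g) \geq r+2$, every vertex of a geodesic from $H^g$ to $H$ is at distance at least $2$ from $J^g$. By Lemma \ref{l:basic}\ref{i:path}, $J^g$ does not separate $x^g$ from $x$. Likewise it does not separate $y^g$ from $y$. It does separate $x^g$ from $y^g$, so $J^g \in \W$. Moreover, by Lemma \ref{l:order}\ref{i:ends}, $A^g$ separates $x^g$, and hence $x$, from $\Nb(B^g)$. By the same lemma $A^g<B^g$, proving the claim.

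Fix a geodesic $H=H_0,\ldots,H_n=H'$ in $\CX$. For $g \in T$, the hyperplane $A^g$ separates $x$ from $y$, so it cuts some $\Nb(H_i)$. As $2 \leq d(H,A^g) \leq 2r+2$, we have $1 \leq i \leq 2r+3$. By Proposition \ref{p:count}\ref{i:count-few}, the map $g \mapsto A^g$ therefore takes at most $(2\omega-1)(2r+3)$ values on $T$. If $g,h \in T$ give the same value, then $gh^{-1} \in \Stab_G(A) \cap \Stab_G(B)$ by Proposition \ref{p:count}\ref{i:count-rigid}. This subgroup has order at most $D$ by Lemma \ref{l:basic}\ref{i:fix}, and the bound on $|T|$ follows.

Now let $a,b$ be arbitrary points of $\CX$ with $d(a,b) \geq 2\varepsilon+10$. Choose vertices $H,H'$ within $1/2$ of $a,b$ respectively, and put $r = \lfloor\varepsilon\rfloor+1$. Then $d(H,H') \geq 2r+7$, and every element moving both $a$ and $b$ by at most $\varepsilon$ lies in $T$. Since $2r+3 \leq 2\varepsilon+5$, this gives the stated constants. The last assertion of the theorem follows from Theorem \ref{t:qtree} and Definition \ref{d:acyl}.
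\end{proof}

\section{Application to graph products} \label{s:gp}

Let $\GG$ be a graph product of non-trivial groups, and let $X$ be its Cayley graph with generating set $\bigcup_v G_v \setminus \{1\}$.

\begin{thm}[Genevois {\cite[Section 8.1]{genthesis}}] \label{t:gengp}
The graph $X$ is quasi-median, $\GG$ acts on it specially with trivial vertex stabilisers, and $\Delta X/\GG$ is isomorphic to $\Gamma$.
\end{thm}

See in particular Propositions 8.2 and 8.11 and Lemma 8.12 of \cite{genthesis}.

\begin{proof}[Proof of Corollary \ref{c:gp}]
By Theorem \ref{t:gengp}, we may apply Theorem \ref{t:qtree} to $X$, and Theorem \ref{t:main}\ref{i:main-acyl} to the action $\GG \curvearrowright X$ with $D=1$.
\end{proof}

\end{document}
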